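\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Differential operators, missing faces, and a second Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Lefschetz theorem for the algebra whose Hilbert function is the $g$-vector of a simplicial sphere. We use it to prove Nevo's generalized lower bound conjecture for $(d-1)$-spheres with no missing faces of dimension greater than $i$, for all $i \ge \lfloor d/2 \rfloor$. In particular, a $4$-sphere with no missing faces of dimension greater than $2$ satisfies $g_2 \ge g_1$, which settles the last open case of the conjecture in dimension at most $4$. The proof uses second order differential operators in characteristic $2$, and it also applies to Gorenstein lattice polytopes.
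\end{abstract}

\maketitle

\section{Introduction}

In \cite{Nevo}, Nevo conjectured lower bounds for the face numbers of a simplicial sphere that become stronger as the missing faces of the sphere become smaller. If the missing faces are unrestricted, his conjecture says that the $g$-vector is nonnegative. Papadakis and Petrotou \cite{PP} proved this by showing that the generic artinian reduction of the Stanley--Reisner ring is anisotropic in characteristic $2$, see also \cite{Adiprasito,APP,KX}. Karu, Larson, and Stapledon \cite{KLS} extended the underlying identities to every positive characteristic. The idea behind these results is that derivatives with respect to the coefficients of the generic linear forms kill $p$th powers in characteristic $p$.

We apply this idea to the quotient of the artinian reduction by a Lefschetz element. We show that this quotient has a Lefschetz property of its own when the sphere has no large missing faces, and we deduce Nevo's conjecture for spheres whose missing faces have dimension at most $i$, for every $i \ge \lfloor d/2 \rfloor$. We do not prove the conjecture for smaller $i$.

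Throughout, a \emph{$(d-1)$-sphere} is a simplicial complex $\Delta$ of dimension $d-1$ in which the link of every face $G$, including the empty face, has the $\F_2$-homology of a sphere of dimension $d - |G| - 1$. This includes all triangulations of the sphere $S^{d-1}$. A \emph{missing face} of $\Delta$ is a minimal set $G$ of vertices that is not a face, and its dimension is $|G|-1$. We write $h(t) = h_0 + h_1 t + \dotsb + h_d t^d$ for the $h$-polynomial of $\Delta$. Set $g_m = h_m - h_{m-1}$ for $0 \le m \le d/2$, and set $g_m = 0$ for $m < 0$.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a $(d-1)$-sphere. Let $0 \le j < m \le d/2$ be integers with $j + m \le (d+1)/2$. If $\Delta$ has no missing faces of dimension greater than $d - j - m$, then $g_j \le g_m$.
\end{theorem}

When $j = 0$, this says that $g_m > 0$, which follows from the generalized lower bound theorem of Murai and Nevo \cite{MN} together with the Lefschetz property. For $j \ge 1$, both the hypotheses and the conclusion are sharp.

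\begin{example}\label{ex:sharp}
Suppose that $j \ge 1$, and set $s = j+m$. Let $\Delta$ be the join of the boundary of an $i$-simplex with the boundary $\Gamma$ of a simplicial $(d-i)$-polytope that is not a simplex. Then $g_p(\Delta) = h_p(\Gamma)$ for $p \le \min(i,d/2)$. If $i = d - s$, then $\Delta$ satisfies the hypotheses of Theorem~\ref{thm:main}, and $g_j = g_m$ by the symmetry of $h(\Gamma)$. If $i = d - s + 1$, then the missing faces of $\Delta$ have dimension at most $d-s+1$, and $g_j - g_m = h_j(\Gamma) - h_{j-1}(\Gamma)$. This is positive when $\Gamma$ is the boundary of a cyclic polytope with many vertices. Finally, the boundary of the $4$-dimensional cross-polytope has $(g_0,g_1,g_2) = (1,3,2)$, so the condition $j + m \le (d+1)/2$ cannot be dropped.
\end{example}

We now recall Nevo's conjecture. Write $[a] = 1 + t + \dotsb + t^{a-1}$. For positive integers $d$ and $i$, write $d = qi + r$ with $1 \le r \le i$, and set
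\[
P_{d,i}(t) \coloneqq [i+1]^q \, [r+1] \quad \text{and} \quad P_{0,i}(t) \coloneqq 1.
\]
Because $h_m = h_{d-m}$, there are unique integers $g^{(i)}_m$ such that
\[
h(t) = \sum_{m=0}^{\lfloor d/2 \rfloor} g^{(i)}_m \, t^m P_{d-2m,i}(t).
\]
Nevo conjectured that these integers are nonnegative if $\Delta$ has no missing faces of dimension greater than $i$ \cite[Conjecture~1.5]{Nevo}. When $i \ge d$, they are the $g$-numbers. When $i = 1$, they are the $\gamma$-numbers, and the statement is Gal's conjecture on flag spheres \cite{Gal}.

\begin{theorem}\label{thm:nevo}
Let $\Delta$ be a $(d-1)$-sphere with no missing faces of dimension greater than $i$. If $i \ge \lfloor d/2 \rfloor$, then $g^{(i)}_m \ge 0$ for all $m$.
\end{theorem}

The case $(d,i) = (5,2)$ is the conjecture that a $4$-sphere with no missing faces of dimension greater than $2$ satisfies
\[
g_2 \ge g_1 = f_0 - 6,
\]
where $f_0$ is the number of vertices. It was recently studied by Novik and Zheng \cite{NZ}, who proved that $g_2 \ge \frac{2}{5} f_0 - \frac{6}{5}$. Gal's conjecture holds for $d \le 5$ by \cite{DO} and \cite{Gal}, so Theorem~\ref{thm:nevo} completes the proof of Nevo's conjecture in dimension at most $4$.

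Theorem~\ref{thm:main} also improves other bounds in \cite{NZ}. Suppose that $2 \le m \le (d-1)/2$ and that $\Delta$ has no missing faces of dimension greater than $d-m-1$. Extending a result of Chudnovsky and Nevo \cite{CN}, Novik and Zheng showed that $g_m$ is at least the independence number of the graph of $\Delta$. When $d = 2m+1$, they also showed that $g_m \ge f_0/(m+2)$. Taking $j=1$ in Theorem~\ref{thm:main} gives the sharp bound $g_m \ge f_0 - d - 1$.

\smallskip

These results are consequences of a theorem about Gorenstein rings. Let $R_0 = \F_2[x_1, \dotsc, x_n]/I$ be a standard graded Gorenstein algebra of Krull dimension $D$ whose $h$-polynomial has degree $e$. We assume that $R_0$ is \emph{Frobenius split}, i.e., that there is an additive map $\varphi_0 \colon R_0 \to R_0$ such that $\varphi_0(1) = 1$ and $\varphi_0(u^2 u') = u \varphi_0(u')$ for all $u, u' \in R_0$. The Stanley--Reisner ring of a $(d-1)$-sphere is an example, with $D = e = d$.

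Let $K = \F_2(a_{t,v}, b_y)$ be a field of rational functions, where $1 \le t \le D+1$, $1 \le v \le n$, and $y$ runs over the monomials in $x_1, \dotsc, x_n$ of degree between $1$ and $e$. In $R \coloneqq K \otimes_{\F_2} R_0$, we have the generic forms
\[
\theta_t \coloneqq \sum_{v} a_{t,v} x_v \quad \text{and} \quad \eta_r \coloneqq \sum_{\deg y = r} b_y \, y.
\]
Set
\[
A \coloneqq R/(\theta_1, \dotsc, \theta_D), \qquad \ell \coloneqq \theta_{D+1}, \qquad B \coloneqq A/(\ell).
\]
Then $A$ is the generic artinian reduction of $R$. The form $\ell$ is a Lefschetz element for $A$, and so $\dim B_m = h_m - h_{m-1}$ for $m \le e/2$, see Proposition~\ref{prop:first}. Our second Lefschetz theorem is the following statement.

\begin{theorem}\label{thm:lefschetz}
Let $R_0$ be as above. Let $0 \le j < m \le e/2$ be integers with $j + m \le (e+1)/2$, and assume that $I$ is generated in degrees at most $e + 1 - j - m$. Then multiplication by $\eta_{m-j}$ is an injective map from $B_j$ to $B_m$.
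\end{theorem}

The ring $B$ is usually not Gorenstein, so it has no degree map to which the identities of \cite{KLS} could be applied. Moreover, the standard way of passing from anisotropy to a Lefschetz property takes place in degree $j+m$, and $B_{j+m}$ is zero when $j + m = (e+1)/2$. We get around this by working in $A$ and differentiating twice. The second derivatives give a system of linear equations in $A$, and the obstruction to solving it is a minimal generator of $I$ of large degree.

\smallskip

Theorem~\ref{thm:lefschetz} also gives nonlinear inequalities, and these determine the possible initial segments of the $g$-vector. Recall that an \emph{$M$-sequence} is an initial segment of the Hilbert function of a standard graded algebra.

\begin{theorem}\label{thm:char}
Let $1 \le s \le d/2$, and set $k = \lfloor s/2 \rfloor$. A sequence of integers $(g_0, \dotsc, g_k)$ is the initial segment of the $g$-vector of a $(d-1)$-sphere with no missing faces of dimension greater than $d-s$ if and only if $(g_0, g_1 - g_0, \dotsc, g_k - g_{k-1})$ is an $M$-sequence.
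\end{theorem}

In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:lefschetz}. In Section~\ref{sec:applications}, we deduce Theorems~\ref{thm:main}, \ref{thm:nevo}, and~\ref{thm:char}, and we give an analogue for lattice polytopes. We refer to \cite{BH,Stanley} for the standard facts about Gorenstein rings, Stanley--Reisner rings, and semigroup rings that we use.

\section{Proof of the Lefschetz theorem}\label{sec:proof}

We first prove an anisotropy statement that applies to both $A$ and $B$. We then use the bound on the generators of $I$ to solve certain linear equations in $A$. The main step is Proposition~\ref{prop:second}, see Remark~\ref{rem:compare} for a comparison with earlier arguments.

\subsection{Derivations and duality}

The partial derivatives with respect to the $a_{t,v}$ and the $b_y$ act on $R = K \otimes R_0$ through the first factor. They are derivations that preserve degrees and kill the $x_v$. Because the characteristic is $2$, they kill all squares. A derivation that kills a set of generators of an ideal preserves that ideal, and so it acts on the quotient. In particular, $\partial/\partial a_{D+1,v}$ and $\partial/\partial b_y$ act on $A$.

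Any $D$ of the forms $\theta_1, \dotsc, \theta_{D+1}$ are a system of parameters for $R$, and hence a regular sequence. The ring $A$ is artinian and Gorenstein, with socle in degree $e$. Fix an isomorphism $\deg \colon A_e \to K$. The pairing $A_p \times A_{e-p} \to K$ given by $(u,u') \mapsto \deg(uu')$ is perfect. Since $A$ is generated in degree $1$, we have the following fact.

\begin{lemma}\label{lem:duality}
Let $u \in A_p$, and suppose that $p + r \le e$. If $yu = 0$ for every monomial $y$ of degree $r$, then $u = 0$.
\end{lemma}

We say that a graded quotient $C$ of $R$ has \emph{no socle in degree $p$} if no nonzero element of $C_p$ is killed by all of $x_1, \dotsc, x_n$. For example, $A$ has no socle in degrees less than $e$.

\begin{lemma}\label{lem:split}
Let $g, u_1, \dotsc, u_N \in R$. If $g^2 \in (u_1^2, \dotsc, u_N^2)$, then $g \in (u_1, \dotsc, u_N)$.
\end{lemma}

\begin{proof}
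Choose a $K^2$-linear projection $K \to K^2$ that fixes $1$, and let $\varphi_K \colon K \to K$ be this projection followed by taking the square root. Then $\varphi = \varphi_K \otimes \varphi_0$ is an additive map from $R$ to itself such that $\varphi(1) = 1$ and $\varphi(u^2u') = u\varphi(u')$. If $g^2 = \sum_t u_t^2 u_t'$, then applying $\varphi$ gives $g = \sum_t u_t \varphi(u_t')$.
\end{proof}

\subsection{Anisotropy}

The next lemma is a form of the anisotropy theorem of \cite{PP}, see also \cite{KX,KLS}. It is proved by the same kind of differentiation, but it does not use a degree map.

\begin{lemma}\label{lem:aniso}
Let $C$ be either $A$ or $B$, and suppose that $C$ has no socle in degrees less than $2j$. If $C = B$, suppose also that multiplication by $\ell$ is injective on $A_p$ for all $p < 2j$. Then $g^2 \ne 0$ for every nonzero $g \in C_j$.
\end{lemma}

\begin{proof}
We may assume that $j \ge 1$. Write $C = R/(\theta_1, \dotsc, \theta_N)$, where $N$ is $D$ or $D+1$. Consider the ideals
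\begin{align*}
J_t &= (\theta_1^2, \dotsc, \theta_t^2, \theta_{t+1}, \dotsc, \theta_N) && \text{for } 0 \le t \le N, \\
L_t &= (\theta_1^2, \dotsc, \theta_{t-1}^2, \theta_{t+1}, \dotsc, \theta_N) && \text{for } 1 \le t \le N.
\end{align*}
Then $J_{t-1} = L_t + (\theta_t)$ and $J_t = L_t + (\theta_t^2)$.

We first check that multiplication by $\theta_t$ is injective on $(R/L_t)_p$ for $p < 2j$. If $N = D$, this holds because $\theta_1, \dotsc, \theta_D$ is a regular sequence. If $N = D+1$, then the forms other than $\theta_t$ are a regular sequence, so the $R$-module $R/L_t$ has a filtration whose quotients are copies of $R/(\theta_{t'} : t' \ne t)$ generated in nonnegative degrees. Permuting the rows of the matrix $(a_{t,v})$ gives an automorphism of $K$. Our hypothesis on $\ell$ therefore implies that $\theta_t$ is injective on each of these quotients in degrees less than $2j$, and so the same is true on $R/L_t$.

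Next, we show by induction on $t$ that $R/J_t$ has no socle in degrees less than $2j$. The case $t = 0$ is a hypothesis. Let $t \ge 1$, let $u \in R_p$ with $p < 2j$, and suppose that $x_v u \in J_t$ for all $v$. As $J_t \subseteq J_{t-1}$, induction gives $u \in J_{t-1}$, so $u \equiv \theta_t u' \pmod{L_t}$ for some $u' \in R_{p-1}$. For each $v$, there is $u''_v \in R_{p-1}$ such that
\[
\theta_t (x_v u' - \theta_t u''_v) \in L_t.
\]
By the previous paragraph, $x_v u' - \theta_t u''_v \in L_t$, and so $x_v u' \in J_{t-1}$. Using induction again, we get $u' \in J_{t-1}$, and hence $u \in J_t$.

Now let $g \in R_j$ satisfy $g^2 \in J_0$. We show by induction that $g^2 \in J_t$ for all $t$. If $g^2 \in J_{t-1}$, then
\[
g^2 \equiv \theta_t u \pmod{L_t}
\]
for some $u \in R_{2j-1}$. The derivation $\partial/\partial a_{t,v}$ kills $g^2$ and the generators of $L_t$. Applying it gives
\[
0 \equiv x_v u + \theta_t \frac{\partial u}{\partial a_{t,v}} \pmod{L_t},
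\]
so $x_v u \in J_{t-1}$ for all $v$. Since $R/J_{t-1}$ has no socle in degree $2j-1$, we have $u \in J_{t-1}$, and so $g^2 \in J_t$. We conclude that $g^2 \in J_N = (\theta_1^2, \dotsc, \theta_N^2)$. By Lemma~\ref{lem:split}, $g$ is zero in $C$.
\end{proof}

Taking $C = A$ recovers the weak Lefschetz property. This is known for spheres \cite{PP,APP,KX} and for lattice polytopes \cite{APPS}, and general Gorenstein rings are studied in \cite{AKOPP}. We include the short proof for completeness.

\begin{proposition}\label{prop:first}
Multiplication by $\ell$ is injective on $A_p$ for $p \le (e-1)/2$. In particular, $\dim B_m = h_m - h_{m-1}$ for $m \le e/2$.
\end{proposition}

\begin{proof}
Suppose that $g \in A_p$ and $\ell g = 0$. Then $\ell g^2 = 0$, and applying $\partial/\partial a_{D+1,v}$ gives $x_v g^2 = 0$ for all $v$. As $2p < e$, Lemma~\ref{lem:duality} implies that $g^2 = 0$, and Lemma~\ref{lem:aniso} implies that $g = 0$.
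\end{proof}

\subsection{Linear equations in $A$}

For the rest of this section, let $j$ and $m$ be as in Theorem~\ref{thm:lefschetz}, and set
\[
s \coloneqq j + m \quad \text{and} \quad r \coloneqq m - j.
\]
Then $r \ge 1$ and $s = 2j + r$, the ideal $I$ is generated in degrees at most $e + 1 - s$, and we have
\begin{equation}\label{eq:ineq}
s - 1 \le (e-1)/2 \quad \text{and} \quad s + r = 2m \le e.
\end{equation}
The next lemma is the only place where the bound on the generators of $I$ enters directly.

\begin{lemma}\label{lem:linear}
Let $p \le s-1$, and suppose that $u_1, \dotsc, u_n \in A_p$ satisfy $x_v u_{v'} = x_{v'} u_v$ for all $v$ and $v'$. Then there is $u \in A_{p-1}$ such that $u_v = x_v u$ for all $v$.
\end{lemma}

\begin{proof}
We may assume that $p \ge 0$. Write $A = Q/J$, where $Q = K[x_1, \dotsc, x_n]$ and $J$ is generated by $I$ and $\theta_1, \dotsc, \theta_D$. Set $q = e - p + 1$. Define a linear map $\lambda \colon Q_q \to K$ by
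\[
\lambda\Big( \sum_v x_v F_v \Big) = \sum_v \deg(u_v F_v) \quad \text{for } F_1, \dotsc, F_n \in Q_{q-1}.
\]
This is well defined, because the relations among $x_1, \dotsc, x_n$ in $Q$ are generated by the Koszul relations, and the $u_v$ satisfy those relations.

We have $q > e + 1 - s \ge 1$, so $J$ is generated in degrees less than $q$. Every element of $J_q$ can therefore be written as $\sum_v x_v F_v$ with all $F_v \in J_{q-1}$, and so $\lambda$ vanishes on $J_q$. Thus $\lambda$ is a linear map on $A_q$. By duality, there is $u \in A_{p-1}$ such that $\lambda(F) = \deg(uF)$ for all $F \in A_q$. Then $\deg(x_v u F) = \deg(u_v F)$ for all $F \in A_{e-p}$, which implies that $x_v u = u_v$.
\end{proof}

\begin{lemma}\label{lem:higher}
Let $p \le s - 1$ and $k \ge 1$. Suppose that we are given $u_y \in A_p$ for each monomial $y$ of degree $k$, and that
\[
x_v u_{x_{v'} z} = x_{v'} u_{x_v z}
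\]
for all $v$ and $v'$ and all monomials $z$ of degree $k-1$. Then there is $u \in A_{p-k}$ such that $u_y = yu$ for all $y$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k = 1$ being Lemma~\ref{lem:linear}. Let $k \ge 2$. For each monomial $z$ of degree $k-1$, Lemma~\ref{lem:linear} gives $u'_z \in A_{p-1}$ such that $u_{x_v z} = x_v u'_z$ for all $v$. If $z'$ is a monomial of degree $k-2$, then for all $v$, $v'$, and $v''$ we have
\[
x_{v''} \big( x_v u'_{x_{v'} z'} - x_{v'} u'_{x_v z'} \big) = x_v u_{x_{v'} x_{v''} z'} - x_{v'} u_{x_v x_{v''} z'} = 0.
\]
The element in parentheses has degree $p < e$, so it is zero by Lemma~\ref{lem:duality}. By induction, there is $u$ such that $u'_z = zu$ for all $z$, and then $u_{x_v z} = x_v z u$.
\end{proof}

The following relation between the socle of $B$ and the generators of $I$ is known for polytopes and spheres, see \cite{Nagel,MNZ}.

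\begin{lemma}\label{lem:socle}
The ring $B$ has no socle in degrees at most $s-2$.
\end{lemma}

\begin{proof}
Let $u \in A_p$ with $p \le s-2$, and suppose that $x_v u = \ell u_v$ for some $u_1, \dotsc, u_n \in A_p$. Then $\ell(x_v u_{v'} - x_{v'} u_v) = 0$. By \eqref{eq:ineq} and Proposition~\ref{prop:first}, $\ell$ is injective on $A_{p+1}$, so $x_v u_{v'} = x_{v'} u_v$. Lemma~\ref{lem:linear} gives $u'$ such that $u_v = x_v u'$. Then $x_v(u - \ell u') = 0$ for all $v$, and so $u = \ell u'$ by Lemma~\ref{lem:duality}.
\end{proof}

\begin{corollary}\label{cor:aniso}
If $g \in B_j$ is nonzero, then $g^2$ is nonzero in $B$.
\end{corollary}

\begin{proof}
Since $2j - 1 \le s - 2$, the hypotheses of Lemma~\ref{lem:aniso} hold by Lemma~\ref{lem:socle} and Proposition~\ref{prop:first}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lefschetz}}

It remains to show that an element of the kernel of $\eta_r$ has square zero in $B$.

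\begin{proposition}\label{prop:second}
Let $g \in A_j$. If $\eta_r g \in \ell A$, then $g^2 \in \ell A$.
\end{proposition}

\begin{proof}
Write $\eta_r g = \ell g'$ with $g' \in A_{m-1}$, and set $w = gg' \in A_{s-1}$. Multiplying the equation $\eta_r g = \ell g'$ by $g$ and by $g'$ gives
\begin{equation}\label{eq:two}
\eta_r \, g^2 = \ell w \quad \text{and} \quad \eta_r \, w = \ell \, (g')^2.
\end{equation}
For a monomial $y$ of degree $r$, let $\partial_y$ be the derivation $\partial/\partial b_y$ of $A$, and set $w_y = \partial_y w \in A_{s-1}$. This derivation sends $\eta_r$ to $y$, and it kills $\ell$, $g^2$, $(g')^2$, and all monomials in the $x_v$. Applying it to \eqref{eq:two}, we get
\begin{align}
y g^2 &= \ell w_y, \label{eq:first} \\
y w + \eta_r w_y &= 0. \label{eq:second}
\end{align}

Let $y'$ be any monomial of degree $r$, possibly equal to $y$. Applying $\partial_{y'}$ to \eqref{eq:first} gives $\ell \, \partial_{y'} w_y = 0$. By \eqref{eq:ineq} and Proposition~\ref{prop:first}, $\ell$ is injective on $A_{s-1}$, so $\partial_{y'} w_y = 0$. Applying $\partial_{y'}$ to \eqref{eq:second} now gives $y w_{y'} + y' w_y = 0$. As the characteristic is $2$, this says that
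\begin{equation}\label{eq:symmetric}
y w_{y'} = y' w_y \quad \text{for all monomials $y$ and $y'$ of degree $r$.}
\end{equation}

We claim that the $w_y$ satisfy the hypothesis of Lemma~\ref{lem:higher}. Let $z$ be a monomial of degree $r-1$. For every monomial $y$ of degree $r$, equation \eqref{eq:symmetric} implies that
\[
y \big( x_v w_{x_{v'} z} - x_{v'} w_{x_v z} \big) = x_v x_{v'} z \, w_y - x_{v'} x_v z \, w_y = 0.
\]
The element in parentheses has degree $s$, and $s + r \le e$ by \eqref{eq:ineq}. It is therefore zero by Lemma~\ref{lem:duality}, which proves the claim.

By Lemma~\ref{lem:higher}, there is $u \in A_{2j-1}$ such that $w_y = yu$ for all $y$. Substituting this into \eqref{eq:first}, we find that $y(g^2 - \ell u) = 0$ for every monomial $y$ of degree $r$. Since $2j + r = s \le e$, Lemma~\ref{lem:duality} gives $g^2 = \ell u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
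Suppose that $g \in B_j$ and $\eta_r g = 0$. Applying Proposition~\ref{prop:second} to a lift of $g$ to $A_j$ shows that $g^2 = 0$ in $B$. By Corollary~\ref{cor:aniso}, $g = 0$.
\end{proof}

\begin{remark}\label{rem:compare}
The usual passage from anisotropy to the Lefschetz property, as in Proposition~\ref{prop:first}, uses only \eqref{eq:first}. That equation says that $g^2$ is killed in $B$ by all monomials of degree $r$. This carries no information when $s = (e+1)/2$, because then $B_s = 0$. The conjecture for $4$-spheres is such a case, with $e = 5$, $j = 1$, and $m = 2$. The new ingredient is the second equation in \eqref{eq:two}, whose second derivatives give the relations \eqref{eq:symmetric} in $A$.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Applications to simplicial spheres}

Let $\Delta$ be a $(d-1)$-sphere, and let $R_0$ be its Stanley--Reisner ring over $\F_2$. Then $R_0$ is Gorenstein, and $D = e = d$. The minimal generators of $I$ correspond to the missing faces, with a missing face of dimension $i$ giving a generator of degree $i+1$. Let $\varphi_0$ send a monomial to its square root if all of its exponents are even, and to zero otherwise. This map preserves $I$, because $I$ is generated by squarefree monomials, and it shows that $R_0$ is Frobenius split.

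\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ideal $I$ is generated in degrees at most $d + 1 - j - m$, so Theorem~\ref{thm:lefschetz} gives an injective map from $B_j$ to $B_m$. These spaces have dimensions $g_j$ and $g_m$ by Proposition~\ref{prop:first}.
\end{proof}

To prove Theorem~\ref{thm:nevo}, we express the $g^{(i)}_m$ in terms of the $g$-numbers.

\begin{lemma}\label{lem:formula}
Suppose that $\lfloor d/2 \rfloor \le i \le d$, and set $s = d - i$. For $0 \le m \le d/2$, we have
\[
g^{(i)}_m = \begin{cases}
g_m - g_{m-1} & \text{if } 2m \le s, \\
g_m - g_{s-m} & \text{if } 2m > s,
\end{cases}
\]
with the single exception that $g^{(i)}_1 = g_1 - 2$ when $d = 2i+1$.
\end{lemma}

\begin{proof}
We compute modulo $t^{\lfloor d/2 \rfloor + 1}$, so that $t^{i+1} \equiv 0$ and $(1-t)h(t) \equiv \sum_m g_m t^m$. For $0 \le m \le d/2$, set
\[
E_m = \begin{cases}
t^m + t^{m+1} + \dotsb + t^{s-m} & \text{if } 2m \le s, \\
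t^m & \text{if } 2m > s.
\end{cases}
\]
There are unique integers $c_m$ such that $\sum_m g_m t^m \equiv \sum_m c_m E_m$. Comparing coefficients gives $g_m = c_0 + \dotsb + c_m$ if $2m \le s$, and $g_m = c_m + g_{s-m}$ if $2m > s$. Hence $c_m$ is given by the formula in the statement.

If $2m \ge s$, then $P_{d-2m,i} = [d-2m+1]$, and so
\[
(1-t) \, t^m P_{d-2m,i} = t^m - t^{d-m+1} \equiv E_m.
\]
If $2m < s$ and $d - 2m \le 2i$, then $P_{d-2m,i} = [i+1][s-2m+1]$, and so
\[
(1-t) \, t^m P_{d-2m,i} = (1 - t^{i+1}) E_m \equiv E_m.
\]
This covers all cases unless $d = 2i+1$ and $m = 0$. In that case $s = i+1$ and $P_{d,i} = [i+1]^2[2]$, so
\[
(1-t) P_{d,i} \equiv 1 + 2t + \dotsb + 2t^i \equiv E_0 + E_1.
\]
Therefore $g^{(i)}_m = c_m$, except that $g^{(i)}_1 = c_1 - c_0 = g_1 - 2$ when $d = 2i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nevo}]
We may assume that $i \le d$, since $g^{(i)}_m = g^{(d)}_m$ for $i \ge d$. Set $s = d - i$, so $s \le (d+1)/2$. We have $g^{(i)}_0 = 1$. Let $1 \le m \le d/2$.

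If $2m \le s$, then Theorem~\ref{thm:main} with $j = m-1$ gives $g_m \ge g_{m-1}$. If $s/2 < m \le s$, then Theorem~\ref{thm:main} with $j = s - m$ gives $g_m \ge g_{s-m}$. If $m > s$, then $g_{s-m} = 0$, and $g_m = \dim B_m \ge 0$.

By Lemma~\ref{lem:formula}, it remains to check that $g_1 \ge 2$ when $d = 2i+1$. The ring $A$ is an artinian quotient of a polynomial ring in $h_1$ variables by an ideal that is generated in degrees at most $i+1$. As $K$ is infinite, this ideal contains a regular sequence of $h_1$ forms of degree $i+1$, and so $A$ vanishes in degrees greater than $i h_1$. Since $A_d \ne 0$, we have $i h_1 \ge 2i+1$. Hence $h_1 \ge 3$ and $g_1 \ge 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that $\Delta$ has no missing faces of dimension greater than $d-s$. For $1 \le m \le k$, Theorem~\ref{thm:lefschetz} with $j = m-1$ shows that multiplication by $\eta_1$ is injective on $B_{m-1}$. The standard graded algebra $B/(\eta_1)$ therefore has dimension $g_m - g_{m-1}$ in degree $m$ for all $m \le k$.

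Conversely, suppose that $(g_0, g_1 - g_0, \dotsc, g_k - g_{k-1})$ is an $M$-sequence. By the theorem of Billera and Lee \cite{BL}, every $M$-sequence with $\lfloor s/2 \rfloor + 1$ terms is the $g$-vector of the boundary of a simplicial $s$-polytope. So there is such a boundary $\Gamma$ with $h_m(\Gamma) = g_m$ for $m \le k$. The missing faces of $\Gamma$ have dimension at most $s \le d - s$. Let $\Delta$ be the join of $\Gamma$ with the boundary of a $(d-s)$-simplex. Then $\Delta$ is a $(d-1)$-sphere with no missing faces of dimension greater than $d-s$, and $g_m(\Delta) = h_m(\Gamma) = g_m$ for $m \le k$.
\end{proof}

\begin{remark}\label{rem:limit}
For $i < \lfloor d/2 \rfloor$, Theorem~\ref{thm:main} shows that a sphere with no missing faces of dimension greater than $i$ satisfies $g_j \le g_m$ whenever $j < m \le d/2$ and $j + m \le (d+1)/2$. This is weaker than Nevo's conjecture for such $i$. By Example~\ref{ex:sharp}, Theorem~\ref{thm:lefschetz} is false without the restriction on $j+m$, so the remaining cases require a different algebraic statement.
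\end{remark}

\subsection{Applications to lattice polytopes}

Let $P \subset \mathbb{R}^N$ be a lattice polytope, and let $S$ be the semigroup of lattice points in the cone over $P \times \{1\}$. Recall that $P$ has the \emph{integer decomposition property} if $S$ is generated by the lattice points of $P \times \{1\}$. In this case $\F_2[S]$ is a standard graded Cohen--Macaulay domain. Its defining ideal is the \emph{toric ideal} of $P$, and its $h$-polynomial is the $h^*$-polynomial $h^*_0 + \dotsb + h^*_e t^e$ of $P$, where $h^*_e \ne 0$. The polytope is \emph{Gorenstein} if $\F_2[S]$ is Gorenstein. For such polytopes, the unimodality of the $h^*$-polynomial was proved in \cite{APPS}. The following result compares its successive differences. We set $h^*_{-1} = 0$.

\begin{corollary}\label{cor:polytopes}
Let $P$ be a Gorenstein lattice polytope with the integer decomposition property whose $h^*$-polynomial has degree $e$. Let $0 \le j < m \le e/2$ be integers with $j + m \le (e+1)/2$. If the toric ideal of $P$ is generated in degrees at most $e + 1 - j - m$, then
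\[
h^*_j - h^*_{j-1} \le h^*_m - h^*_{m-1}.
\]
\end{corollary}

\begin{proof}
For $u \in S$, let $\varphi_0$ send the monomial $x^u$ to $x^{u/2}$ if $u \in 2\Z^{N+1}$, and to zero otherwise. If $u/2$ is a lattice point, then it lies in the cone and hence in $S$, so this defines a Frobenius splitting of $\F_2[S]$. The result follows from Theorem~\ref{thm:lefschetz} and Proposition~\ref{prop:first}.
\end{proof}

\begin{thebibliography}{AKOPP26}

\bibitem[Adi18]{Adiprasito}
K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity}, arXiv:1812.10454.

\bibitem[AKOPP26]{AKOPP}
K.~Adiprasito, E.~Katz, R.~Oba, S.~A. Papadakis, and V.~Petrotou, \emph{Frobenius identities for the volume map on Cohen--Macaulay rings}, arXiv:2605.02479.

\bibitem[APP21]{APP}
K.~Adiprasito, S.~A. Papadakis, and V.~Petrotou, \emph{Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

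\bibitem[APPS22]{APPS}
K.~Adiprasito, S.~A. Papadakis, V.~Petrotou, and J.~Steinmeyer, \emph{Beyond positivity in Ehrhart theory}, arXiv:2210.10734.

\bibitem[BH93]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[BL81]{BL}
L.~J. Billera and C.~W. Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A \textbf{31} (1981), 237--255.

\bibitem[CN23]{CN}
M.~Chudnovsky and E.~Nevo, \emph{Stable sets in flag spheres}, European J. Combin. \textbf{110} (2023).

\bibitem[DO01]{DO}
M.~W. Davis and B.~Okun, \emph{Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups}, Geom. Topol. \textbf{5} (2001), 7--74.

\bibitem[Gal05]{Gal}
\'S.~R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. \textbf{34} (2005), 269--284.

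\bibitem[KLS24]{KLS}
K.~Karu, M.~Larson, and A.~Stapledon, \emph{Differential operators, anisotropy, and simplicial spheres}, arXiv preprint, December 2024.

\bibitem[KX23]{KX}
K.~Karu and E.~Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr. Comb. \textbf{6} (2023).

\bibitem[MN13]{MN}
S.~Murai and E.~Nevo, \emph{On the generalized lower bound conjecture for polytopes and spheres}, Acta Math. \textbf{210} (2013), 185--202.

\bibitem[MNZ24]{MNZ}
S.~Murai, I.~Novik, and H.~Zheng, \emph{Affine stresses, inverse systems, and reconstruction problems}, Int. Math. Res. Not. IMRN (2024).

\bibitem[Nag08]{Nagel}
U.~Nagel, \emph{Empty simplices of polytopes and graded Betti numbers}, Discrete Comput. Geom. \textbf{39} (2008), 389--410.

\bibitem[Nev09]{Nevo}
E.~Nevo, \emph{Remarks on missing faces and generalized lower bounds on face numbers}, Electron. J. Combin. \textbf{16} (2009), no.~2.

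\bibitem[NZ26]{NZ}
I.~Novik and H.~Zheng, \emph{Lower bounds on the $g$-numbers of spheres without large missing faces}, arXiv:2604.16905.

\bibitem[PP20]{PP}
S.~A. Papadakis and V.~Petrotou, \emph{The characteristic $2$ anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem[Sta96]{Stanley}
R.~P. Stanley, \emph{Combinatorics and commutative algebra}, second ed., Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
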